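\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\lD}{\underline{D}}
\newcommand{\uD}{\overline{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Fourier uniqueness from hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical density for Fourier uniqueness on the level sets of an indefinite quadratic form $Q$ is determined, in every dimension and signature. Suppose that a Schwartz function vanishes on the hyperboloids $Q=\lambda$, $\lambda\in\Lambda$, and that its Fourier transform vanishes on the dual hyperboloids $Q^*=\mu$, $\mu\in M$, where $\Lambda$ and $M$ are separated sets. The function is shown to be zero if the product of the lower Beurling densities of $\Lambda$ and $M$ on the positive half-line exceeds $1$. No condition is needed in the region $Q\le0$. If the product of the upper densities on the whole line is less than $1$, such functions form an infinite-dimensional space. For arithmetic progressions the borderline case is settled as well. The proofs rest on the corresponding dichotomy for the Bessel transforms of Vorono\"{\i} summation, whose theory is developed here for complex order.
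\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Hardy \cite{hardy} traces his uncertainty principle to a remark of Wiener:

\medskip
\textit{``a pair of transforms $f$ and $g$ cannot both be very small''.}
\medskip

Radchenko and Viazovska \cite{rv} found a form of this principle in which smallness means vanishing on a discrete set. Let
\[
\widehat f(\xi):=\int_{\R^n}f(x)e^{-2\pi ix\cdot\xi}\,dx .
\]
They proved that an even Schwartz function on $\R$ is determined by the values of $f$ and $\widehat f$ at $0,\sqrt1,\sqrt2,\dots$. Stoller \cite{stoller} proved that, for $n\ge2$, a Schwartz function on $\R^n$ is determined by the restrictions of $f$ and $\widehat f$ to the spheres $|x|^2\in\Z$. On the line, Kulikov, Nazarov and Sodin \cite{kns} showed that uniqueness depends on the spacing of the nodes and needs no arithmetic structure, and that the spacing in \cite{rv} is critical.

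The nodes in \cite{rv} and \cite{stoller} are level sets of a positive definite form. This leaves the following question: \emph{how dense must a family of level sets of an indefinite form be in order to determine a function?} We answer it here.

Let $Q(x)=x^TAx$, where $A$ is a real, symmetric, invertible and indefinite $n\times n$ matrix, and let $Q^*(\xi)=\xi^TA^{-1}\xi$. Throughout, $\Lambda$ and $M$ denote \emph{separated} subsets of $\R$, that is, sets whose distinct points have distances bounded away from zero. Put
\[
\V(\Lambda,M):=\{f\in\mathcal S(\R^n): f(x)=0\text{ if }Q(x)\in\Lambda,\ \ \widehat f(\xi)=0\text{ if }Q^*(\xi)\in M\}.
\]
The lower Beurling density on the positive half-line and the upper Beurling density on the whole line are
\[
\lD(\Lambda):=\lim_{L\to\infty}\inf_{y\ge0}\frac{\#(\Lambda\cap[y,y+L])}{L},\qquad
\uD(\Lambda):=\lim_{L\to\infty}\sup_{y\in\R}\frac{\#(\Lambda\cap[y,y+L])}{L}.
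\]
Our uniqueness theorem is as follows.

\begin{theorem}\label{unique}
If $\lD(\Lambda)\lD(M)>1$, then $\V(\Lambda,M)=\{0\}$.
\end{theorem}

\begin{remark}
The hypothesis involves only the large positive elements of $\Lambda$ and $M$. In Minkowski space, for instance, let $\alpha,\beta>0$ and $\alpha\beta<1$. Suppose that, for all large integers $j$, $f$ vanishes on $x_0^2-|\mathbf x|^2=\alpha j$ and $\widehat f$ vanishes on the mass shell $\xi_0^2-|\boldsymbol\xi|^2=\beta j$. Then $f=0$, although nothing has been assumed on or outside either light cone.
\end{remark}

The constant $1$ cannot be lowered, whatever the arrangement of the nodes.

\begin{theorem}\label{nonunique}
If $\uD(\Lambda)\uD(M)<1$, then $\V(\Lambda,M)$ is infinite-dimensional.
\end{theorem}

For arithmetic progressions we also decide the case of equality. The case $\Lambda=M=\Z$ is the indefinite counterpart of Stoller's uniqueness theorem.

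\begin{theorem}\label{lattice}
Let $\alpha,\beta>0$ and $a,b\in\R$. Then $\V(\alpha\Z+a,\beta\Z+b)=\{0\}$ if and only if $\alpha\beta\le1$.
\end{theorem}

Behind Theorems \ref{unique} and \ref{nonunique} lies a problem in one variable with a complex parameter, which we always write as $s=\sigma+i\tau$.

\begin{definition}
Two functions $v,v^*\in C^\infty(\R)$ form a reciprocal pair of order $s$, with constants $c_+,c_-$ of modulus $1$, if
\begin{equation}\label{pair}
v(t)=c_\pm|t|^{-s}v^*(-1/t)\qquad(\pm t>0).
\end{equation}
\end{definition}

The reversed pair $(v^*,v)$ is then reciprocal of the same order. For $\psi\in L^1(\R)$, write
\[
\widetilde\psi(\lambda):=\int_\R\psi(t)e^{-\pi i\lambda t}\,dt .
\]
By \eqref{deriv} below, $v^{(k)}(t)\ll(1+|t|)^{-\sigma-k}$. Hence we may define
\begin{equation}\label{defF}
F(\lambda):=(\pi i\lambda)^{-k}\,\widetilde{v^{(k)}}(\lambda)\qquad(\lambda\ne0,\ k+\sigma>1),
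\end{equation}
and the value does not depend on $k$. Define $F^*$ from $v^*$ in the same way. As explained in Section \ref{motiv}, the map $F\mapsto F^*$ is the Bessel transform occurring in Vorono\"{\i} summation.

\begin{theorem}\label{onevar}
Let $s\in\C$ and $|c_\pm|=1$.

\textup{(i)} Let $\lD(\Lambda)\lD(M)>1$ and $c_-\ne c_+e^{\pi is}$. If a reciprocal pair of order $s$ with these constants has $F=0$ on $\Lambda\cap(0,\infty)$ and $F^*=0$ on $M\cap(0,\infty)$, then it is zero.

\textup{(ii)} Let $\uD(\Lambda)\uD(M)<1$. Then some non-zero reciprocal pair of order $s$ with these constants has $F=0$ on $\Lambda\setminus\{0\}$ and $F^*=0$ on $M\setminus\{0\}$.
\end{theorem}

Part (i) is proved in Section \ref{theory}, and Theorem \ref{unique} is deduced from it in Section \ref{secunique}. For Theorem \ref{nonunique} we need the pairs in part (ii) to depend on $s$ as an entire function with rapid decay in vertical strips. They are constructed in Section \ref{family}. Theorems \ref{nonunique} and \ref{lattice} are proved in Section \ref{secnon}.

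\section{Motivation and earlier work}\label{motiv}

For a definite form, one can expand in spherical harmonics and treat each radial part separately. Stoller \cite{stoller} proceeds in this way, and Ramos and Stoller \cite{rs} extend his theorem to small perturbations of the spheres. The theorem of \cite{kns} assumes, in its symmetric form, that the gaps between the squares of consecutive nodes all stay below $1$, or all stay above $1$, in the limit. Its uniqueness proof starts from the positivity of $\int x^2|f|^2$.

Adve \cite{adve} gives criteria in every dimension which are sharp up to constants. His uniqueness criterion requires the sets to be well spread throughout $\R^n$. It covers two-sided families of hyperboloids with sufficiently small gaps, but it does not locate the threshold, and it does not apply when an open cone is left unsampled. We know of no earlier determination of the threshold for an indefinite form.

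When $Q$ is indefinite, $\int Q|f|^2$ has no sign and the orthogonal group is not compact. The radial parts are replaced by the pairs \eqref{pair}, where $s$ varies continuously. These are the smooth vectors of principal series representations of the universal cover of $\mathrm{SL}_2(\R)$. Formally, \eqref{pair} gives
\[
F(\lambda)=\frac12\int_\R F^*(\mu)\left(\int_\R c_{\sgn t}\,|t|^{-s}e^{-\pi i(\lambda t+\mu/t)}\,dt\right)d\mu .
\]
For $s=1$ and $c_\pm=1$, the inner integral equals $-2\pi Y_0(2\pi\sqrt{\lambda\mu})$ if $\lambda\mu>0$, and $4K_0(2\pi\sqrt{|\lambda\mu|})$ if $\lambda\mu<0$. These are the kernels in Vorono\"{\i}'s formula for the divisor function. This description is not used in the proofs. For lattice nodes, a representation-theoretic approach to Fourier interpolation is due to Gerbelli-Gauthier and Venkatesh \cite{ggv}.

Several of our steps have precedents. From \cite{kns} we take the plan of first proving that a solution is analytic and then counting its zeros, and also the plan of building counterexamples from interpolating functions. Passing from $f$ to a function of $t$ by integrating against $e^{\pi it|x|^2}$ is a device of \cite{bhmrv} and \cite{hm2}. The periodization used for Theorem \ref{lattice} is modelled on that of Hedenmalm and Montes-Rodr\'{\i}guez \cite{hm1}, who found the threshold $\alpha\beta\le1$ in a different problem, concerning measures carried by a single hyperbola.

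\section{Preliminaries}\label{prelim}

The density theorems of Beurling and Kahane take the following form in our normalization; see \cite{ou}.

\begin{theorem}\label{bk}
Let $\Gamma\subset\R$ be separated and let $a>0$.

\textup{(i)} If $\lim_{L\to\infty}\inf_{y\in\R}\#(\Gamma\cap[y,y+L])/L>a$, then $\|\psi\|_2^2\ll\sum_{\gamma\in\Gamma}|\widetilde\psi(\gamma)|^2$ for all $\psi\in L^2(-a,a)$.

\textup{(ii)} If $\uD(\Gamma)<a$, then every $c\in\ell^2(\Gamma)$ equals $\widetilde\psi|_\Gamma$ for some $\psi\in L^2(-a,a)$ with $\|\psi\|_2\ll\|c\|_2$.
\end{theorem}

Sobolev's inequality on disjoint intervals around the points of a separated set $\Gamma$ gives
\begin{equation}\label{trace}
\sum_{\gamma\in\Gamma}|\widetilde\psi(\gamma)|^2\ll_\Gamma\|(1+|t|)\psi\|_2^2 .
\end{equation}

\begin{lemma}\label{sampling}
Let $0<a<\lD(\Lambda)$. If $(1+|t|)\psi\in L^2(\R)$, and $\widetilde\psi$ vanishes on $(-\infty,0)$ and on $\Lambda\cap(0,\infty)$, then
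\[
\|\psi\|_{L^2(-a,a)}\ll_{\Lambda,a}\|t\psi\|_{L^2(|t|>a)} .
\]
\end{lemma}

\begin{proof}
The set $\Gamma=(\Lambda\cap(0,\infty))\cup\{-j/(2a):j\ge1\}$ satisfies the hypothesis of Theorem \ref{bk}(i). On $\Gamma$, the transforms of $\psi\mathbf 1_{|t|\le a}$ and $\psi\mathbf 1_{|t|>a}$ are negatives of each other. Apply Theorem \ref{bk}(i) to the first and \eqref{trace} to the second.
\end{proof}

Let $(x)_m=x(x+1)\cdots(x+m-1)$. Induction on $k$ gives, for $t\neq0$,
\begin{equation}\label{deriv}
\frac{d^k}{dt^k}\Big(|t|^{-s}\phi(-1/t)\Big)=|t|^{-s}\sum_{j=0}^k(-1)^{k-j}\binom kj(s+j)_{k-j}\,t^{-k-j}\phi^{(j)}(-1/t).
\end{equation}
For $a>1$ and $\sigma+m\ge2$, the substitution $t\mapsto-1/t$ gives
\begin{equation}\label{contract}
\big\||t|^{1-\sigma-m}\phi(-1/t)\big\|_{L^2(|t|>a)}\le a^{2-\sigma-m}\|\phi\|_{L^2(-1/a,1/a)} .
\end{equation}

We also need Carleman's inequalities for the regularized determinant \cite[Section XI.6]{ds}.

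\begin{theorem}\label{carleman}
If $S$ is a Hilbert--Schmidt operator, then $1+S$ is invertible exactly when $\det_2(1+S)\neq0$. Both $\det_2(1+S)$ and $\det_2(1+S)(1+S)^{-1}$ extend to holomorphic functions on the space of Hilbert--Schmidt operators, and both have norm at most $\exp(1+\|S\|_{\mathrm{HS}}^2)$.
\end{theorem}

Next we fix coordinates. Replacing $f(x)$ by $f(Bx)$, with $B$ invertible, replaces $Q$ by an equivalent form and $Q^*$ by the dual of that form. So we may assume that
\begin{equation}\label{normal}
Q(x,y,z)=2xy+Q'(z),\qquad Q'(z)=\sum_{j=1}^{n-2}\pm z_j^2,\qquad Q^*=Q .
\end{equation}
When $n=2$, the variable $z$ is absent. Put
\[
\Phi(x,\eta,z):=\int_\R f(x,y,z)e^{-2\pi iy\eta}\,dy,
\]
and let $\Phi^\sharp(x,\eta,\zeta)$ be the Fourier transform of $\Phi$ in $z$. Then $\widehat f(\xi,\eta,\zeta)$ is the Fourier transform of $\Phi^\sharp$ in $x$.

A dilation of $f$ replaces $(\Lambda,M)$ by $(c\Lambda,c^{-1}M)$, with any $c>0$ we please. For reciprocal pairs, the substitution $(v(t),v^*(t))\mapsto(v(ct),c^{-s}v^*(t/c))$ does the same. Thus, when a product of two densities is greater than $1$, or less than $1$, we may assume this of each factor.

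Finally we recall the Weil representation \cite[Chapter 4]{folland}. Let $G$ be the connected double cover of $\mathrm{SL}_2(\R)$. Let $\nu(t)$ and $\bar\nu(t)$ be its one-parameter subgroups lying over the maps $(x,\eta)\mapsto(x,\eta+tx)$ and $(x,\eta)\mapsto(x-t\eta,\eta)$. There is a unitary representation $R$ of $G$ on $L^2(\R^n)$ with
\begin{equation}\label{weil}
R(\nu(t))f=e^{\pi itQ}f,\qquad (R(\bar\nu(t))f)^{\wedge}=e^{\pi itQ}\widehat f .
\end{equation}
It acts continuously on $\mathcal S(\R^n)$, and each Schwartz seminorm of $R(g)f$ grows at most polynomially in $\|g\|$. It preserves the even functions, on which the centre acts by fourth roots of unity. Let $R'$ be the corresponding representation for $Q'$, taken to be trivial if $n=2$. Regard $\Phi$ as a function on $\R^2$ with values in $L^2(\R^{n-2})$. Then
\begin{equation}\label{mixed}
(R(g)\Phi)(p)=R'(g)\Phi(g^{-1}p)\qquad(p\in\R^2).
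\end{equation}
Indeed, this follows from \eqref{weil} for $\nu(t)$ and $\bar\nu(t)$, and these generate $G$.

\section{Theory of reciprocal pairs of order $s$}\label{theory}

In this section $(v,v^*)$ satisfies the hypotheses of Theorem \ref{onevar}(i), normalized so that $\lD(\Lambda)>1$ and $\lD(M)>1$. Implied constants may depend on the pair, but not on $k$.

\subsection{Analytic continuation of the positive part}
\hfill\\

Fix an integer $m>1+|s|$. The transform of $v^{(m)}$ is continuous and rapidly decreasing. Let $v_+$ be an $m$-fold primitive of
\[
\frac12\int_0^\infty(\pi i\lambda)^mF(\lambda)e^{\pi i\lambda t}\,d\lambda,
\]
and let $v_-:=v-v_+$. By Fourier inversion, $v_\pm$ is holomorphic in $\pm\Im t>0$, smooth up to the real axis, and $O((1+|t|)^m)$. Define $v^*_\pm$ likewise.

For $\pm\Re t>0$, write $(T\phi)(t):=c_\pm(\pm t)^{-s}\phi(-1/t)$. By \eqref{pair},
\[
v_+-Tv_+^*=Tv_-^*-v_-\qquad\text{on }\R\setminus\{0\}.
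\]
The left side is holomorphic in the two upper quadrants, and the right side in the two lower ones. By Morera's theorem,
\begin{equation}\label{rem}
v_+=Tv_+^*+r,
\end{equation}
where $r$ is holomorphic in $\Re t\ne0$ and $r(t)\ll_\delta|t|^m$ for $|t|\ge\delta$. The same holds with $v$ and $v^*$ interchanged.

\begin{lemma}\label{analytic}
The functions $v_+$ and $v_+^*$ continue holomorphically to $\Im t>-\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Choose $a>1$ smaller than both densities, and put
\[
b_k:=\frac1{k!}\Big(\|v_+^{(k)}\|_{L^2(-a,a)}+\|(v_+^{*})^{(k)}\|_{L^2(-a,a)}\Big).
\]
Let $k\ge m+2$. Cauchy's estimate on a disc of radius $|t|/2$ gives $r^{(k)}(t)\ll k!\,2^k|t|^{m-k}$ for real $|t|>1$. Together with \eqref{deriv} and \eqref{rem}, this shows that $(1+|t|)v_+^{(k)}\in L^2(\R)$. The transform of $v_+^{(k)}$ is $(\pi i\lambda)^kF(\lambda)\mathbf 1_{\lambda>0}$, so Lemma \ref{sampling} applies to $v_+^{(k)}$.

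We bound the right side of that lemma by means of \eqref{rem}, \eqref{deriv}, \eqref{contract} and
\[
|(s+j)_{k-j}|\le\frac{(m+k-1)!}{(m+j-1)!}\ll k^m\frac{k!}{j!}.
\]
Doing the same for $v_+^*$ and adding, we obtain
\begin{equation}\label{recur}
b_k\le Ck^ma^{-k}\sum_{j=0}^k\binom kja^{-j}b_j+C2^k .
\end{equation}
For large $k$, the coefficient of $b_k$ on the right is at most $1/2$. Choose $L\ge3$ with $1+L/a\le L$. If $B\ge1$ and $b_j\le BL^j$ for all $j<k$, then \eqref{recur} gives
\[
b_k\le2Ck^ma^{-k}BL^k+2C2^k\le BL^k,
\]
provided $k\ge k_1$, where $k_1$ does not depend on $B$. Choosing $B$ to cover the indices below $k_1$, we find by induction that $b_k\le BL^k$ for all $k$.

Hence $v_+$ and $v_+^*$ are real-analytic on $(-a,a)$, and so they continue to $\{|\Re t|<1+\delta,\ \Im t>-\delta\}$ for some $\delta>0$. If $|\Re t|>1$ and $\Im t>-\delta$, then $-1/t$ lies in this set. Thus \eqref{rem} and its counterpart for $v_+^*$ supply the rest of the continuation.
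\end{proof}

\subsection{The singularities nearest to the real axis: Proof of Theorem \ref{onevar}(i)}
\hfill\\

Let $\Im t>-h$ and $\Im t>-h^*$ be the largest half-planes to which $v_+$ and $v_+^*$ continue. By Lemma \ref{analytic}, $h,h^*\in(0,\infty]$. Let $\mathbb D$ be the closed disc with diameter $[0,-i/h^*]$. Its complement is the set of $t\ne0$ with $\Im(-1/t)>-h^*$. Therefore $Tv_+^*+r$ is holomorphic on
\[
\Omega_\pm:=\{\pm\Re t>0\}\setminus\mathbb D,
\]
and is $O_\delta(|t|^m)$ at distance at least $\delta$ from $\mathbb D$. It equals $v_+$ on each of the connected sets $\Omega_\pm\cap\{\Im t>-h\}$.

\medskip
\textbf{Case I:} $hh^*>1$. The set $\{-h<\Im t<0\}\setminus\mathbb D$ is then connected. The functions $v=v_++v_-$ and $c_+t^{-s}v^*(-1/t)$, with $-\pi<\arg t<0$, are holomorphic on it and have the same boundary values for $t>0$. So they coincide. Comparing their boundary values for $t<0$ with \eqref{pair}, and using $c_-\ne c_+e^{\pi is}$, we get $v=0$ on $(-\infty,0)$. Since $v$ is holomorphic just below the real axis, $v=0$, as required.

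\medskip
\textbf{Case II:} $hh^*\le1$. We show that this case cannot occur. The line $\Im t=-h$ meets $\mathbb D$ in the chord $|\Re t|\le\ell$, where
\[
\ell^2=\frac h{h^*}(1-hh^*).
\]
We claim that $\lD(\Lambda)\le\ell$. If not, choose $a$ with $\ell<a<\lD(\Lambda)$. For $|x|\ge a$, the distance from $x-ih$ to $\mathbb D$ is $\gg|x|$. Hence, if $\delta$ is small and $h-\delta<y<h$, the disc with centre $x-iy$ and radius $\delta|x|$ lies in $\Omega_+\cup\Omega_-$, at distance at least $\delta$ from $\mathbb D$. Cauchy's estimate gives
\begin{equation}\label{far}
v_+^{(k)}(x-iy)\ll k!\,\delta^{-k}|x|^{m-k}\qquad(|x|\ge a),
\end{equation}
uniformly in $y$.

For large $|x|$, the same bound holds for all $0\le y<h$. So for $k\ge m+2$ we may shift the line of integration, and the transform of $x\mapsto v_+^{(k)}(x-iy)$ is $e^{\pi\lambda y}(\pi i\lambda)^kF(\lambda)\mathbf 1_{\lambda>0}$. Lemma \ref{sampling} and \eqref{far} now give
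\[
\|v_+^{(k)}(\cdot-iy)\|_{L^2(\R)}\ll k!\,(\delta a)^{-k}.
\]
By Sobolev's inequality, the Taylor series of $v_+$ at every point of the line $\Im t=-y$ has radius of convergence at least $\delta a$. For $y$ close to $h$, this contradicts the definition of $h$. The claim follows.

By symmetry, $\lD(M)^2\le(h^*/h)(1-hh^*)$. Multiplying the two bounds gives
\[
\lD(\Lambda)\lD(M)\le1-hh^*<1,
\]
contrary to the hypothesis. \qed

\section{Uniqueness from hyperboloids}\label{secunique}

\subsection{Solutions which vanish on the null cone}
\hfill\\

The next lemma follows from the classical energy estimate for the characteristic initial value problem.

\begin{lemma}\label{cone}
Let $p,q\ge1$ and $c\in\R$. Suppose that $u\in C^\infty(\R^p\times\R^q)$ satisfies $(\Delta_x-\Delta_y+c)u=0$ and vanishes on $|x|=|y|$. Then $u=0$.
\end{lemma}

\begin{proof}
Let $P$ be a homogeneous harmonic polynomial of degree $l$ on $\R^p$, and put
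\[
w(\rho,y):=\rho^{-l}\int_{|x|=1}u(\rho x,y)P(x)\,dS(x).
\]
This function is smooth at $\rho=0$, because $P$ is orthogonal on the sphere to all polynomials of lower degree. It vanishes on $|y|=\rho$, and
\[
w_{\rho\rho}+\frac{p+2l-1}{\rho}w_\rho-\Delta_yw+cw=0\qquad(\rho>0).
\]
Let $E(\rho):=\int_{|y|<\rho}(|w_\rho|^2+|\nabla_yw|^2+|w|^2)\,dy$. Write $w_r$ and $\nabla'w$ for the radial and tangential parts of $\nabla_yw$. Then
\[
E'(\rho)=\int_{|y|=\rho}\big(|w_\rho+w_r|^2+|\nabla'w|^2+|w|^2\big)\,dS
+2\Re\int_{|y|<\rho}\overline{w_\rho}\,(w_{\rho\rho}-\Delta_yw+w)\,dy .
\]
The first integral vanishes, since it involves only $w$ and its derivatives along the cone. As $p+2l-1\ge0$, we get $E'\le|1-c|E$. Since $E(0)=0$, it follows that $E=0$. This holds for every $P$, so $u=0$ on $|y|<|x|$. Interchanging $x$ and $y$ completes the proof.
\end{proof}

\subsection{Reciprocal pairs attached to a null vector: Proof of Theorem \ref{unique}}
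\hfill\\

Let $f\in\V(\Lambda,M)$, with $Q$ as in \eqref{normal}. Let $\chi(x):=|x|^w(\sgn x)^\epsilon$, where $\epsilon\in\{0,1\}$, $\Re w=1$ and $\Im w\ne0$. Define the smooth functions
\begin{align*}
v(t)&:=\int_{\R^n}fe^{\pi itQ}\chi(x)\,dx\,dy\,dz=\int\Phi(x,-tx,z)e^{\pi itQ'(z)}\chi(x)\,dx\,dz,\\
v^*(t)&:=\int_{\R^n}\widehat fe^{\pi itQ}\chi(\eta)\,d\xi\,d\eta\,d\zeta=\int\Phi^\sharp(t\eta,\eta,\zeta)e^{\pi itQ'(\zeta)}\chi(\eta)\,d\eta\,d\zeta .
\end{align*}
Let $\kappa$ be the sum of the signs in $Q'$. By Fresnel's integral, the Fourier transform of $e^{-\pi iQ'(\zeta)/t}$ is $|t|^{n/2-1}e^{-\pi i\kappa\sgn(t)/4}e^{\pi itQ'(z)}$. Using this, and then substituting $\eta=-tx$, we get
\[
v^*(-1/t)=|t|^{n/2}\chi(-t)e^{-\pi i\kappa\sgn(t)/4}\,v(t).
\]
Thus $(v,v^*)$ is a reciprocal pair of order $s=w+n/2$. Since $s$ is not real, $c_-\ne c_+e^{\pi is}$.

For $\lambda\neq0$, let $dm_\lambda:=dS/|\nabla Q|$ on the hyperboloid $Q=\lambda$. The coarea formula and Fourier inversion give
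\[
F(\lambda)=2\int f\,\chi(x)\,dm_\lambda,\qquad F^*(\lambda)=2\int\widehat f\,\chi(\eta)\,dm_\lambda .
\]
These identities hold for every $\lambda\neq0$, since both sides are continuous there. So Theorem \ref{onevar}(i) applies, and $v=0$.

Letting $w$ and $\epsilon$ vary, and using the injectivity of the Mellin transform, we find that $\int fe^{\pi itQ}\,dy\,dz=0$ for all $x$ and $t$. In other words, the Fourier transform of $fe^{\pi itQ}$ vanishes on the null line $\R(1,0,0)$. The orthogonal group of $Q$ preserves $\V(\Lambda,M)$. By Witt's theorem, its dual action is transitive on the non-zero null vectors. Hence the Fourier transform of $fe^{\pi itQ}$ vanishes on the whole null cone.

This Fourier transform equals $\int e^{\pi it\lambda}u_\lambda\,d\lambda$, where $u_\lambda$ is the Fourier transform of the measure $f\,dm_\lambda$. As $t$ is arbitrary, $u_\lambda$ vanishes on the null cone for each $\lambda\ne0$. It is smooth, because $f$ decreases rapidly. In orthogonal coordinates which diagonalize $Q$, it satisfies the equation of Lemma \ref{cone} with $c=4\pi^2\lambda$. Therefore $u_\lambda=0$ for all $\lambda\ne0$, and so $f=0$. \qed

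\section{Entire families of reciprocal pairs}\label{family}

Fix $\omega$ with $|\omega|=1$. Let $\mathcal C$ be the space of $u\in C^\infty(\R)$ with $u(\theta+\pi)=\omega u(\theta)$, and let $H_k$ be its completion in the norm given by $\|u\|_k^2=\sum_{j\le k}\int_0^\pi|u^{(j)}|^2$. To $u$ and $s$ we attach the functions
\begin{equation}\label{attach}
v(t)=(1+t^2)^{-s/2}u(\arctan t),\qquad v^*(t)=(1+t^2)^{-s/2}u\left(\tfrac\pi2+\arctan t\right).
\end{equation}
They satisfy \eqref{pair} with $c_+=1$ and $c_-=\overline\omega$.

Let $\St_k:=\{s:|\sigma|<k\}$. We call a function $u(s)$ \emph{tame} if, for every $k\geq1$, it is meromorphic on $\C$ with values in $H_k$, and there is a bounded holomorphic $\Delta\not\equiv0$ on $\St_k$ such that $\Delta u$ is holomorphic and bounded in $H_k$ on $\St_k$. Scalar tame functions are defined in the same way. They form a field, over which the tame functions $u$ form a vector space. The order of a zero or pole of $u$ does not depend on $k$.

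\subsection{Removal of poles}
\hfill\\

\begin{lemma}\label{clear}
Let $u\not\equiv0$ be tame. There is an entire function $U_0:\C\to\mathcal C$, not identically zero and bounded in $H_k$ on $\St_k$ for every $k$, such that $U_0(s)\in\C u(s)$ whenever $s$ is neither a zero nor a pole of $u$.
\end{lemma}

\begin{proof}
Divide $\Delta u$ by the Blaschke product for $\St_k$ formed with the zeros of $\Delta u$. This gives a meromorphic multiple $U_k$ of $u$ which is holomorphic, zero-free and bounded in $H_k$ on $\St_k$. Starting from $V_3:=U_3$, we construct meromorphic multiples $V_k$ of $u$, holomorphic and bounded in $H_k$ on $\St_k$, such that
\begin{equation}\label{close}
\sup_{s\in\St_{k-2}}|e^{s^2}|\,\|V_{k+1}(s)-V_k(s)\|_k\le2^{-k}\|V_3(0)\|_0 .
\end{equation}
Then $U_0:=\lim e^{s^2}V_k$ has the required properties, and $U_0(0)\neq0$.

Suppose that $V_k$ is given. On $\St_k$ we have $V_k=\phi U_{k+1}$, where $\phi$ is holomorphic. Applying a linear functional shows that $\phi$ is a quotient of two bounded holomorphic functions. After cancelling a Blaschke product, we may take the denominator to be zero-free. Then $\log|\phi|$ has a positive harmonic majorant. The map $s\mapsto e^{\pi is/(2k)}$ takes $\St_k$ onto a half-plane, so Harnack's inequality gives
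\[
\log|\phi(s)|\le Ce^{\pi|\tau|/(2k)}\qquad(s\in\St_{k-1}).
\]
Choose $c$ with $\pi/(2k)<c<\pi/(2k-2)$. Since $\Re\cos(cs)=\cos(c\sigma)\cosh(c\tau)$, the function $g:=\phi\,e^{-\varepsilon\cos(cs)}$ is bounded on $\St_{k-1}$ for each $\varepsilon>0$. Moreover, $gU_{k+1}=e^{-\varepsilon\cos(cs)}V_k$ tends to $V_k$ boundedly and locally uniformly on $\St_{k-1}$ as $\varepsilon\to0$.

For fixed $\varepsilon$, put
\[
g_N(s):=\frac N{\sqrt\pi}\int_\R g(iy)e^{N^2(s-iy)^2}\,dy .
\]
This function is entire and bounded on every vertical strip. For $s\in\St_{k-1}$, a shift of contour gives $g_N(s)=N\pi^{-1/2}\int g(s+iy)e^{-N^2y^2}dy$. Hence $g_N\to g$ boundedly and locally uniformly on $\St_{k-1}$. Because of the weight $|e^{s^2}|$, the function $V_{k+1}:=g_NU_{k+1}$ satisfies \eqref{close} if we take $\varepsilon$ small and then $N$ large.
\end{proof}

\subsection{Construction of the family: Proof of Theorem \ref{onevar}(ii)}
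\hfill\\

\begin{theorem}\label{entire}
Let $\uD(\Lambda)<1$ and $\uD(M)<1$. There is an entire function $U:\C\to\mathcal C$, not identically zero, with the following properties.

\textup{(a)} For every $k$, $\|U(s)\|_k\ll e^{-\tau^2/2}$ in every vertical strip.

\textup{(b)} $U(j)=0$ for $j\in\Z$, and every $U(s)$ vanishes at $\theta=0$ and at $\theta=\pi/2$.

\textup{(c)} For $\sigma>1$, the pair attached to $U(s)$ and $s$ satisfies $\widetilde v=0$ on $\Lambda$ and $\widetilde{v^*}=0$ on $M$.
\end{theorem}

\begin{proof}
In steps (A) and (B), $\lambda$ and $\mu$ run over the non-zero elements of $\Lambda$ and $M$.

\medskip
(A) \textbf{Interpolating functions.} Choose $\vartheta_1<\vartheta<1$ with $\vartheta_1$ greater than both densities. By Theorem \ref{bk}(ii), there are $g_\lambda\in L^2(-\vartheta_1,\vartheta_1)$, of uniformly bounded norm, with $\widetilde g_\lambda(\lambda')=\delta_{\lambda\lambda'}$. Take $\phi\in C_c^\infty(\vartheta_1-\vartheta,\vartheta-\vartheta_1)$ with $\int\phi=1$, and let $p_\lambda$ be the convolution of $g_\lambda$ with $\phi(t)e^{\pi i\lambda t}$. Then
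\begin{equation}\label{plambda}
p_\lambda\in C_c^\infty(-\vartheta,\vartheta),\qquad \widetilde p_\lambda(\lambda')=\delta_{\lambda\lambda'},\qquad \widetilde p_\lambda(\xi)\ll|\widetilde\phi(\xi-\lambda)| .
\end{equation}
Define $p_\mu^*$ likewise.

Let $\ell_k$ be the Hilbert space of pairs $c=((c_\lambda),(c_\mu^*))$ with squared norm $\sum|\pi\lambda|^{2k}|c_\lambda|^2+\sum|\pi\mu|^{2k}|c^*_\mu|^2$. Put
\[
Pc:=\sum c_\lambda p_\lambda,\qquad P^*c:=\sum c_\mu^*p_\mu^*,\qquad P_0c:=\sum(\pi i\lambda)^kc_\lambda p_\lambda .
\]
By \eqref{plambda} and the Cauchy--Schwarz inequality, $P_0:\ell_k\to L^2$ is bounded \emph{independently of $k$}. Also,
\[
\|p_\lambda^{(j)}\|_2\ll_j|\lambda|^j,\qquad\|p_\lambda^{(k)}-(\pi i\lambda)^kp_\lambda\|_2\ll_k|\lambda|^{k-1}.
\]
Since $\sum\lambda^{-2}<\infty$, the operators $\partial^jP$ for $j<k$, and $\partial^kP-P_0$, are Hilbert--Schmidt from $\ell_k$ to $L^2$. The analogous statements hold for $P^*$.

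\medskip
(B) \textbf{Tame solutions for the non-zero nodes.} Under \eqref{attach}, the restrictions of $v$ and $v^*$ to $[-1,1]$ correspond to the restriction of $u$ to $[-\pi/4,3\pi/4]$. Let $B(s)c\in H_k$ be the function $u$ for which these restrictions are $Pc$ and $P^*c$. It vanishes on a fixed open interval $I$ containing $\pi/4$. The operator $B(s)$ is entire in $s$, with polynomial growth in vertical strips.

For $\sigma>2-k$, let $W(s)u:=((F(\lambda)),(F^*(\mu)))$, with $F$ and $F^*$ defined by \eqref{defF}. If $u=B(s)c$, then
\[
v(t)=(Pc)(t)+c_\pm|t|^{-s}(P^*c)(-1/t)\qquad(\pm t>0),
\]
and similarly for $v^*$. The first terms contribute $c$ to $W(s)u$. To the second terms we apply \eqref{trace}, \eqref{deriv} and \eqref{contract}, with $a=1/\vartheta$. This gives, on $\ell_k$,
\[
W(s)B(s)=1+E(s)+K(s).
\]
Here $E(s)$ is the contribution of $P_0$, and of its analogue for $P^*$, to the terms $j=k$ in \eqref{deriv}, and $K(s)$ is the rest. Both are holomorphic in $\sigma>2-k$, and
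\[
\|E(s)\|\le C\vartheta^{\sigma+2k-2}\le C\vartheta^k,\qquad\|K(s)\|_{\mathrm{HS}}\ll_k(1+|s|)^k\vartheta^\sigma,
\]
with $C$ independent of $k$.

Take $k$ so large that $C\vartheta^k\le1/2$, and apply Theorem \ref{carleman} to $S(s):=(1+E(s))^{-1}K(s)$. The determinant is not identically zero, since $S(s)\to0$ as $s\to+\infty$ through real values. For $u_0\in\mathcal C$ supported in $I+\pi\Z$, put
\[
u(s):=u_0-B(s)\big(W(s)B(s)\big)^{-1}W(s)u_0 .
\]
This is meromorphic in $\sigma>2-k$ with values in $H_k$. The functions obtained for different $k$ agree, since $\ell_{k+1}\subset\ell_k$. The function $\Delta(s):=\exp(s^{4k+2})\det_2(1+S(s))$ and the product $\Delta u$ are holomorphic and bounded on each vertical strip in $\sigma>2-k$. Hence $u$ is tame. By construction, $W(s)u(s)=0$, and $u(s)=u_0$ on $I$. The latter shows that linearly independent functions $u_0$ give solutions which are independent over the field of scalar tame functions.

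\medskip
(C) \textbf{The remaining four conditions.} For $\sigma>1$, two integrations by parts give
\[
\widetilde v(0)=\int_{-\pi/2}^{\pi/2}u(\theta)\cos^{s-2}\theta\,d\theta=\frac1{s(s-1)}\int_{-\pi/2}^{\pi/2}\big(u''(\theta)+s^2u(\theta)\big)\cos^s\theta\,d\theta .
\]
Iterating, we see that when $u=u(s)$ is tame, $\widetilde v(0)$ continues to a scalar tame function. So does $\widetilde{v^*}(0)$. The values of $u(s)$ at $0$ and $\pi/2$ are tame too. These four functionals are linear over the field of scalar tame functions. Hence some non-zero combination $u$ of five independent solutions from (B) is annihilated by all of them. Apply Lemma \ref{clear} to this $u$, and put $U(s):=e^{s^2}\sin(\pi s)\,U_0(s)$. Properties (a), (b) and (c) follow, by continuity at the zeros and poles of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{onevar}(ii)}]
Denote the given order by $s_0$. Multiplying $v^*$ by a constant, we may assume that $c_+=1$. Take $\omega=\overline{c_-}$, and normalize the densities as in Section \ref{prelim}. For the pair attached to $U(s)$, the values of $F$ and $F^*$ at a non-zero node are entire in $s$, and so vanish identically by (c). Divide $U(s)$ by the exact power of $s-s_0$ to which it vanishes, and set $s=s_0$.
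\end{proof}

\section{Non-uniqueness and the critical density}\label{secnon}

\subsection{Passage to Schwartz functions: Proof of Theorem \ref{nonunique}}
\hfill\\

We may assume that $\uD(\Lambda)<1$ and $\uD(M)<1$. Let $X$ be the connected double cover of $\R^2\setminus\{0\}$, with polar coordinates $r>0$, $\theta\in\R/4\pi\Z$, and with measure $dp=r\,dr\,d\theta$. The group $G$ acts on $X$ and preserves $dp$. Write $k_\theta\in G$ for the rotation through $\theta$, and $a_r\in G$ for the element over $\operatorname{diag}(1/r,r)$ in the connected diagonal subgroup.

Let $\omega$ be the fourth root of unity by which $R'(k_\pi)$ acts on even functions. With $U$ from Theorem \ref{entire}, define a non-zero function on $X$ by
\[
\Psi(r,\theta):=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}U(s)(\theta)\,r^{-s}\,ds .
\]
By (a), the line of integration can be moved at will. So $\Psi$ and all its derivatives decrease rapidly as $r\to0$ and as $r\to\infty$. By (b), $\Psi$ vanishes over both coordinate axes, and
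\begin{equation}\label{moments}
\int_0^\infty\Psi(r,\theta)r^{j-1}\,dr=0\qquad(j\in\Z).
\end{equation}
By (c) and \eqref{attach}, for every $p\in X$ not lying over an axis,
\begin{equation}\label{lines}
\int_\R\Psi(\nu(t)p)e^{-\pi i\lambda t}\,dt=\int_\R\Psi(\bar\nu(t)p)e^{-\pi i\mu t}\,dt=0\qquad(\lambda\in\Lambda,\ \mu\in M).
\end{equation}
Since $\Psi$ vanishes over the axes, the integrals of the absolute values in \eqref{lines} are bounded uniformly in $p$. Now put
\[
h(g):=\int_X\Psi(gp)\overline{\Psi(p)}\,dp\qquad(g\in G).
\]

(A) \textbf{$h$ decreases faster than every power of $\|g\|$.} Write $g=k_\theta a_{1/b}k_{\theta'}$ with $b\ge1$. Split $X$ into its eight quadrants and rescale one variable. Then $h(g)$ is a sum of integrals
\[
\frac1b\int_0^\infty\!\!\int_0^\infty\Psi_1(x,\eta/b)\,\overline{\Psi_2(x/b,\eta)}\,dx\,d\eta,
\]
where $\Psi_1$ and $\Psi_2$ are rotations of $\Psi$, written in the Cartesian coordinates of a quadrant.

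Expand $\Psi_1$ in powers of $\eta/b$, and $\Psi_2$ in powers of $x/b$, to order $J$. The first factor decreases rapidly in $x$ and the second in $\eta$, so the remainders contribute $O_J(b^{-J})$, uniformly in $\theta$ and $\theta'$. Each main term contains a factor $\int_0^\infty x^l\partial_\eta^j\Psi_1(x,0)\,dx$. On the axis, $\partial_\eta^j$ is $r^{-j}$ times a polynomial in $r\partial_r$ and $\partial_\theta$. So this factor vanishes by \eqref{moments}.

\medskip
It follows that the operator $\mathcal R:=\int_G\overline{h(g)}R(g)\,dg$ is bounded on $L^2(\R^n)$ and preserves $\mathcal S(\R^n)$.

\medskip
(B) \textbf{$\mathcal R$ maps $\mathcal S(\R^n)$ into $\V(\Lambda,M)$.} By \eqref{lines} and Fubini's theorem,
\[
\int_\R\overline{h(\nu(t)g)}\,e^{\pi i\lambda t}\,dt=0\qquad(g\in G,\ \lambda\in\Lambda).
\]
At a point where $Q=\lambda$, \eqref{weil} gives $R(\nu(t)g)f=e^{\pi i\lambda t}R(g)f$. Integrating first over the cosets $\nu(\R)g$, we see that $\mathcal Rf$ vanishes at that point. The same argument with $\bar\nu$ shows that $\widehat{\mathcal Rf}$ vanishes where $Q\in M$.

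\medskip
(C) \textbf{$\mathcal R\ne0$.} For $p=(r,\theta)$, let $g_p:=k_{\theta-\pi/2}a_r$. This element takes the point with polar coordinates $(1,\pi/2)$, whose stabilizer is $\nu(\R)$, to $p$. Let $w_\varepsilon\in L^2(\R^{n-2})$ be an even function of norm $1$ supported in $|z|\le\varepsilon$; if $n=2$, let $w_\varepsilon=1$. Put
\[
\Phi_\varepsilon(p):=\overline{\Psi(p)}\,R'(g_p)w_\varepsilon .
\]
By the choice of $\omega$, this has period $\pi$ in $\theta$. So it defines an element of $L^2(\R^2\times\R^{n-2})$.

For $g\in G$, we have $g\,g_{g^{-1}p}=g_p\nu(t)$ with some real $t=t(g,p)$. Hence, by \eqref{mixed},
\[
\langle R(g)\Phi_\varepsilon,\Phi_\varepsilon\rangle=\frac12\int_X\overline{\Psi(g^{-1}p)}\,\Psi(p)\int e^{\pi it(g,p)Q'(z)}|w_\varepsilon(z)|^2\,dz\,dp .
\]
The right side is uniformly bounded, and it tends to $h(g)/2$ as $\varepsilon\to0$. Therefore
\[
\langle\mathcal R\Phi_\varepsilon,\Phi_\varepsilon\rangle\longrightarrow\frac12\int_G|h(g)|^2\,dg>0 .
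\]

Since $\mathcal S(\R^n)$ is dense in $L^2(\R^n)$, steps (B) and (C) give a non-zero $f\in\V(\Lambda,M)$. The functions $f(cx,y/c,z)$ also lie in $\V(\Lambda,M)$. They all have the same $L^2$-norm, and they tend weakly to zero as $c\to\infty$. This is impossible in a finite-dimensional space. \qed

\subsection{Arithmetic progressions: Proof of Theorem \ref{lattice}}
\hfill\\

The cases $\alpha\beta<1$ and $\alpha\beta>1$ follow from Theorems \ref{unique} and \ref{nonunique}. In the remaining case we may dilate so that $\alpha=\beta=1$. Let $f\in\V(\Z+a,\Z+b)$, and put
\[
N(x,\eta):=\|\Phi(x,\eta,\cdot)\|_2=\|\Phi^\sharp(x,\eta,\cdot)\|_2 .
\]
For fixed $x\ne0$ and $z$, the function $y\mapsto f(x,y,z)$ vanishes on a progression $y_0+\Z/(2x)$. By Poisson summation,
\[
\sum_{j\in\Z}\Phi(x,\eta+2jx,z)e^{4\pi ijxy_0}=0 .
\]
Hence $N(x,\eta)\le\sum_{j\ne0}N(x,\eta+2jx)$. The same argument, applied to $\widehat f$ and $\Phi^\sharp$, gives $N(x,\eta)\le\sum_{j\ne0}N(x+2j\eta,\eta)$ for $\eta\ne0$. Integrating each inequality over a period, we get
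\[
\int_{|\eta|<|x|}N\,d\eta\le\int_{|\eta|>|x|}N\,d\eta,\qquad\int_{|x|<|\eta|}N\,dx\le\int_{|x|>|\eta|}N\,dx .
\]
Now integrate the first of these against $|x|\,dx$ and the second against $|\eta|\,d\eta$, and add. This gives
\[
\iint\max(|x|,|\eta|)\,N\,dx\,d\eta\le\iint\min(|x|,|\eta|)\,N\,dx\,d\eta<\infty .
\]
Thus $N=0$, and so $f=0$. \qed

\section{Concluding Remarks}

Theorems \ref{unique} and \ref{nonunique} locate the threshold for every indefinite form, and Theorem \ref{lattice} decides every pair of arithmetic progressions. The threshold depends neither on the dimension nor on the signature. Our results do not decide general pairs with $\lD(\Lambda)\lD(M)\le1\le\uD(\Lambda)\uD(M)$, and Theorem \ref{unique} comes with no formula for recovering $f$.

\medskip
\noindent\textbf{Problems for further study:}

\medskip
1. The proof of Theorem \ref{lattice} at $\alpha\beta=1$ uses every node. Which hyperboloids may be omitted at the critical density?

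\medskip
2. Does uniqueness survive when the nodes $\Lambda=M=\Z$ undergo a small bounded perturbation, as in Kadec's theorem?

\medskip
3. Theorem \ref{unique} determines $f$ in the region $Q<0$ from data in the regions $Q>0$ and $Q^*>0$. Find a quantitative form of this statement.

\medskip
4. Under the hypothesis of Theorem \ref{nonunique}, describe the data on the hyperboloids that can be interpolated by a Schwartz function and its Fourier transform.

\end{document}
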